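\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{On the Abel sums of rearranged series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Problem 28 of the Scottish Book, posed by Stanis{\l}aw Mazur, concerns the set of generalized sums of all summable rearrangements of a real series. For the first Ces\`aro mean this set, if nonempty, is a point, an arithmetic progression, or the whole line. We solve the problem for Abel summation: the sets that occur are exactly the analytic subsets of $\R$. The main step is a random construction of an Abel summable series that has very few Abel summable rearrangements.
\end{abstract}

\maketitle

\section{Introduction}

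Stanis{\l}aw Mazur asked, in Problem 28 of the Scottish Book \cite{Mau15}, what becomes of Riemann's rearrangement theorem when convergence is replaced by summability. His question can be paraphrased as follows.
\begin{quote}
\emph{Collect the sums of all rearrangements of a real series that are summable by the first Ces\`aro mean. If this set has more than one element and is not the whole line, must it be an arithmetic progression? What happens for other methods of summation?}
\end{quote}
Frederick Bagemihl and Paul Erd\H{o}s \cite{BE54} answered the first question in the affirmative. George Lorentz and Karl Zeller \cite{LZ58} then studied general matrix methods. They showed that the set of sums is always analytic, and that every analytic set arises from a suitable series and a matrix designed for that set. Recall that a subset of $\R$ is \emph{analytic} if it is empty or a continuous image of $\N^{\N}$, where $\N=\{1,2,\ldots\}$; see \cite{Kec95}. To our knowledge, Mazur's second question has remained open for the classical method of Abel, which is the subject of this paper.

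We describe a rearrangement of $\sum_i a_i$ by the permutation $p$ of $\N$ that sends the term $a_i$ to the position $p(i)$. Call $p$ \emph{admissible} if
\[ f_p(t):=\sum_{i=1}^{\infty}a_i e^{-tp(i)} \]
converges absolutely for every $t>0$ and has a finite limit as $t\to0^+$. This means that the rearranged series is Abel summable, and the limit is its Abel sum.

There is some reason to expect a short list of possibilities here too. The first $n$ terms of an Abel summable series have size $e^{o(n)}$, while they can be ordered in $n!$ ways, so there seems to be ample room for adjusting the sum. In fact, the set of sums can be as complicated as its definition allows.

\begin{theorem}\label{thm:main}
A set $A\subseteq\R$ can be written as
\begin{equation}\label{eq:set}
\Big\{\lim_{t\to0^+}f_p(t)\,:\,p\text{ is admissible}\Big\}
\end{equation}
for some real series $\sum_i a_i$ if and only if $A$ is analytic.
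\end{theorem}

Thus, Mazur's alternative fails for Abel summation. The set \eqref{eq:set} can consist of exactly two points, it can be a half-line or the set of irrational numbers, and it need not be Borel. For ordinary convergence, series with exactly two sums are known in infinite-dimensional spaces \cite{KW89}.

We deduce Theorem \ref{thm:main} from a rigidity statement. It produces series in which essentially the only possible rearrangements are swaps within prescribed pairs of terms.

\begin{theorem}\label{thm:rigid}
There is a constant $n_0$ with the following property. Let $S$ be a set of integers not smaller than $n_0$ such that
\begin{equation}\label{eq:sparse}
|S\cap[1,x]|\leq\log_2x\ \text{ for }x\geq1,\qquad
\sigma'-\sigma\geq\sigma^{0.99}\ \text{ for }\sigma<\sigma'\text{ in }S.
\end{equation}
Suppose that $S$ is partitioned into pairs $\{\sigma,\sigma'\}$ with $\sigma<\sigma'\leq\sigma^{10}$, and that each pair is given a weight in $[-\sigma,\sigma]$. Then there is a real series $\sum_i a_i$, Abel summable to $0$, such that:
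\begin{itemize}
\item[(a)] for every pair, $a_{\sigma'}-a_\sigma$ equals its weight;
\item[(b)] every admissible permutation fixes all but finitely many indices outside $S$ and maps all but finitely many pairs onto themselves.
\end{itemize}
\end{theorem}

For $S=\emptyset$ we get an Abel summable series that loses its summability whenever infinitely many terms are moved. The terms will be random, with $|a_i|$ of size roughly $\exp(i^{0.9})$. At this size, boundedness of $f_p$ imposes so many independent linear conditions that a union bound over all orderings succeeds. Ces\`aro summable series have terms of at most polynomial growth, and we leave Mazur's question for the higher Ces\`aro means open.

\section{Preliminary observations}

We begin with consequences of two classical facts about polynomials, both of which can be found in \cite{BoE95}. Estimates like the one in part (b) go back to Clarkson and Erd\H{o}s \cite{CE43}.

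\begin{lemma}\label{lm:classical}
\begin{itemize}
\item[(a)] If $|\sum_{m=1}^{N}b_mx^m|\leq B$ on $[0,1]$ and $P_1,\ldots,P_J\in[-N^2,N^2]$, then
\[ \Big|\sum_{m=1}^{N}b_m(m-P_1)\cdots(m-P_J)\Big|\leq(3N^2)^JB. \]
\item[(b)] If $S$ satisfies \eqref{eq:sparse} and $h(x)=\sum_{\sigma\in S}b_\sigma x^\sigma$ converges and is bounded on $[0,1)$, then $|b_\sigma|\leq\exp(O(\log^2\sigma))$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By Markov's inequality, the operator $h\mapsto xh'-P_jh$ has norm at most $3N^2$ on polynomials of degree at most $N$, with the supremum norm on $[0,1]$. Apply these $J$ operators and evaluate at $x=1$.

(b) The distance in $L^2([0,1])$ from $x^\sigma$ to the span of finitely many other monomials $x^\tau$ equals $(2\sigma+1)^{-1/2}\prod_\tau|\sigma-\tau|/(\sigma+\tau+1)$. Apply this to the partial sums of $h(\rho x)$, where $\rho<1$, pass to the full sum, and let $\rho\to1$. We obtain
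\[ |b_\sigma|\leq\sqrt{2\sigma+1}\,\sup|h|\prod_{\tau\in S\setminus\{\sigma\}}\Big(1+\frac{2\sigma+1}{|\sigma-\tau|}\Big). \]
There are at most $2\log_2\sigma$ factors with $\tau\leq\sigma^2$, each at most $2\sigma+2$. The others are at most $1+6\tau^{-1/2}$ and have a bounded product.
\end{proof}

Next, we need a standard form of weighted polynomial approximation. Write $\|\cdot\|_1$ for the $\ell^1$ norm of a sequence, or of the coefficients of a polynomial.

\begin{lemma}\label{lm:Laguerre}
Let $R\geq2$ and $J\geq1$ be integers and let $T\geq1$. Suppose that $F$ is smooth, supported in $(0,T)$, and that its derivatives of orders $0,\ldots,2R$ are bounded by $C$. Then there is a polynomial $Q$ of degree at most $J$ such that
\[ \|Q\|_1\leq3^{J+1}CT,\qquad \sup_{u\geq0}|F(u)-e^{-u}Q(u)|=O_R(CT^{R+1}J^{1-R}). \]
\end{lemma}

\begin{proof}
Let $\ell_j(u):=e^{-u}\sum_{i=0}^{j}\binom{j}{i}(-2u)^i/i!$ be the Laguerre functions. They are bounded by $1$ on $[0,\infty)$, the functions $\sqrt2\,\ell_j$ form an orthonormal basis of $L^2(0,\infty)$, and $\mathcal{L}\ell_j=(2j+1)\ell_j$, where $\mathcal{L}h=uh-(uh')'$; see \cite[Chapters V and VII]{Sze75}. The coefficients $c_j:=2\int F\ell_j$ satisfy $|c_j|\leq2CT$. Integration by parts also gives
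\[ c_j=2(2j+1)^{-R}\int(\mathcal{L}^RF)\,\ell_j=O_R\big(CT^{R+1}(2j+1)^{-R}\big). \]
Hence $\sum_jc_j\ell_j$ converges uniformly to $F$. Take $Q(u):=e^u\sum_{j\leq J}c_j\ell_j(u)$ and note that $\|e^u\ell_j\|_1\leq3^j$.
\end{proof}

From now on we fix
\[ s:=1008. \]
What matters is that $s$ is large and that $s+1$ is prime. Given $S$ as in Theorem \ref{thm:rigid}, a \emph{window} is a set $W=\{m,m+\delta,\ldots,m+s\delta\}$ that is disjoint from $S$, where $\delta\in\{1,2\}$ and $m=m_W\geq n_0$. Let $\Delta_W$ be the sequence supported on $W$ with $\Delta_W(m+i\delta)=(-1)^i\binom{s}{i}$. For a finitely supported sequence $y$ we write $\widehat{y}(t):=\sum_iy(i)e^{-ti}$.

The following lemma supplies the building blocks of our series. It modifies $\Delta_W$ very slightly so that its Abel means become extremely small.

\begin{lemma}\label{lm:blocks}
The following holds if $n_0$ is sufficiently large.
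\begin{itemize}
\item[(a)] For every $\sigma\in S$ there is $g_\sigma\colon\N\to[-2,2]$, supported within distance $\sigma^{0.98}$ of $\sigma$, such that $g_\sigma(\sigma)=1$, $g_\sigma$ vanishes on the rest of $S$, and $\sup_{t\geq0}|\widehat{g}_\sigma(t)|\leq\exp(-2\sigma^{0.9})$.
\item[(b)] For every window $W$, with $m=m_W$, there is $y_W\colon\N\to\R$, supported within distance $m^{0.98}$ of $m$ and vanishing on $S$, such that
\[ \|y_W-\Delta_W\|_1\leq m^{-66},\qquad\sup_{t\geq0}|\widehat{y}_W(t)|\leq\exp(-2m^{0.9}). \]
\end{itemize}
Moreover, $\widehat{g}_\sigma(0)=\widehat{y}_W(0)=0$.
\end{lemma}

\begin{proof}
For $m\geq n_0$ put $k:=\lceil m^{0.9}\rceil$, $q:=\lceil m^{0.07}\rceil$, and
\[ K(z):=\Big(\frac{1}{q^2}\sum_{i,j=0}^{q-1}z^{i-j}\Big)^{s/2},\qquad G_m(z):=(1-K(z))^k. \]
Here $K$ is a Jackson-type kernel, with nonnegative coefficients that sum to $1$. Thus $G_m(1)=0$, and all exponents in $G_m$ have absolute value at most $ksq=O(m^{0.97})$. From $|1-K(e^{-t})|\leq sqt\,e^{sqt}$ we get, for $t\geq0$,
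\begin{equation}\label{eq:small}
|e^{-mt}G_m(e^{-t})|\leq(sqt)^ke^{-mt/2}\leq(ksq/m)^k\leq\exp(-3m^{0.9}).
\end{equation}
On the unit circle we have $0\leq K\leq1$ and $|1-z|^sK(z)\leq(2/q)^s$, so
\begin{equation}\label{eq:circle}
0\leq G_m(z)\leq1,\qquad|1-z^\delta|^s\,(1-G_m(z))\leq k(4/q)^s\leq m^{-69}
\end{equation}
for $\delta\in\{1,2\}$. In particular, the coefficients of $G_m$ lie in $[-1,1]$ and its constant coefficient is at least $1/2$.

(a) Take the coefficient sequence of $z^\sigma G_\sigma(z)$ and divide it by its value at $\sigma$. By \eqref{eq:sparse}, its support contains no other element of $S$. The last bound follows from \eqref{eq:small}.

(b) Let $y$ be the coefficient sequence of $z^m(1-z^\delta)^sG_m(z)$. By \eqref{eq:circle}, all entries of $y-\Delta_W$ are at most $m^{-69}$ in absolute value. The support of $y$ contains at most one $\sigma\in S$. If there is none, take $y_W:=y$. Otherwise, $|y(\sigma)|\leq m^{-69}$ because $\sigma\notin W$, and we take $y_W:=y-y(\sigma)g_\sigma$. In both cases the support lies within distance $O(m^{0.97})$ of $m$, which gives the $\ell^1$ bound. The bound on $\widehat{y}_W$ follows from \eqref{eq:small}, since $\sigma=(1+o(1))m$.
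\end{proof}

Finally, we explain how a window can detect that its terms have been disturbed. For $b\in\{1,\ldots,2s+1\}$ fix a smooth function $\chi_b$ that equals $1$ on $[-b,b]$ and vanishes outside $(-b-1,b+1)$. Put
\[ F_{b,\mu}(u):=\chi_b(u)\,u^\mu,\qquad\mu\in\{0,1,\ldots,s/2\}. \]

\begin{lemma}\label{lm:detect}
Let $0<t\leq1$, let $p_0,\ldots,p_{2s}$ be integers that do not form an arithmetic progression in this order, and let $p_*$ be one of them. Then there are $b$, $\mu$, and $l\in\{0,\ldots,s\}$ such that
\[ \Big|\sum_{i=0}^{s}(-1)^i\binom{s}{i}F_{b,\mu}\big(t(p_{l+i}-p_*)\big)\Big|\geq t^{s/2}. \]
\end{lemma}

\begin{proof}
By the pigeonhole principle, we can choose $b$ so that no number $t|p_i-p_*|$ lies in $(b,b+1)$. Then $c_i:=\chi_b(t(p_i-p_*))\in\{0,1\}$ for every $i$, and some $c_i$ equals $1$. The sum in question is $t^\mu$ times an integer, so it suffices to make it nonzero.

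If some $c_i$ is $0$, take $\mu=0$ and choose $l$ so that $c_l,\ldots,c_{l+s}$ are not all equal. As in \cite{GR97}, we use that $(-1)^i\binom{s}{i}\equiv1$ modulo the prime $s+1$. The sum is then congruent to $c_l+\cdots+c_{l+s}\in\{1,\ldots,s\}$.

Now let all $c_i$ equal $1$, and suppose that the sum with $\mu=1$ vanishes for every $l$. Then $p_i$ is a polynomial in $i$ of some degree $g$ with $2\leq g<s$. For $\mu:=\lceil s/g\rceil$, the degree of $(p_i-p_*)^\mu$ lies in $[s,2s)$. Its $s$-th difference is a nonzero polynomial of degree less than $s$, which cannot vanish at all $s+1$ values of $l$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

In this section we take Theorem \ref{thm:rigid} for granted.

The pairs $(p,x)$ such that $p$ is admissible with Abel sum $x$ form a Borel subset of $\N^\N\times\R$, since only rational $t$ need to be tested. Hence its projection \eqref{eq:set} is analytic.

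Conversely, let $A$ be analytic. The empty set is obtained from $a_i=1$. Adding a constant to $a_1$ translates \eqref{eq:set}, so we may assume that $0\in A$. Fix a continuous surjection $\Theta\colon\N^\N\to A$. Write a binary word $w$ of length $|w|=j\geq1$ as
\[ w=0^{n_1-1}1\,0^{n_2-1}1\cdots0^{n_l-1}1\,0\cdots0,\qquad l\geq0, \]
and let $\theta(w)$ be the point of $[-j,j]$ closest to $\Theta(n_1,\ldots,n_l,1,1,\ldots)$. Along the prefixes of any infinite binary sequence, $\theta$ converges to an element of $A$. This follows from continuity if there are infinitely many ones, and otherwise $\theta$ is eventually constant. Every element of $A$ is such a limit.

The \emph{symbols of level $j$} are the words of length $j$ and one more symbol $*_j$. Enumerate all symbols level by level and assign the number $U=(\nu!)^3$ to the $\nu$-th one. At level $j$ we have $2^{j-1}\leq\nu\leq2^{j+2}$. Let $w^-$ denote $w$ without its last letter, and put $U=0$ for the empty word. We introduce three kinds of \emph{switches of level $j$}:
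\begin{itemize}
\item for each $w$ of length $j$, a switch of weight $U_w$ that covers the levels $j$ and $j+1$;
\item for each $w$ of length $j$, a switch of weight $\theta(w)-U_w-U_{w^-}-U_{*_j}$ that covers only the level $j$;
\item one switch of weight $U_{*_j}$ that covers only the level $j$.
\end{itemize}
Select any set of switches, and let $\varepsilon_w,\eta_w,\zeta_j\in\{0,1\}$ be the indicators of the selection for the three kinds, respectively. For $j\geq2$, the total weight of the selected switches that cover the level $j$ is
\begin{align}
h_j={}&\sum_{|w|=j}\eta_w\theta(w)+\sum_{|w|=j}[\varepsilon_w-\eta_w]\,U_w\nonumber\\
&+\sum_{|w|=j-1}[\varepsilon_w-\eta_{w0}-\eta_{w1}]\,U_w+\Big[\zeta_j-\sum_{|w|=j}\eta_w\Big]U_{*_j}.\label{eq:height}
\end{align}
We define $h_1$ as the corresponding total weight at level $1$.

We claim that the limits of all convergent sequences $(h_j)$ form exactly the set $A$. The brackets in \eqref{eq:height} are integers whose absolute values sum to at most $2^{j+2}$. If one of them is nonzero, and $\nu\geq2^{j-2}$ is the number of the last symbol with a nonzero bracket, then
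\[ |h_j|\geq(\nu!)^3\big(1-2^{j+2}\nu^{-3}\big)-j2^j. \]
This bound tends to infinity with $j$. Therefore, if $(h_j)$ converges, then all brackets vanish for large $j$. From some level on we then have $\eta_w=\eta_{w0}+\eta_{w1}$ and $\sum_{|w|=j}\eta_w\leq1$. Either $h_j=0$ eventually, or the long words with $\eta_w=1$ are the prefixes of one infinite sequence. In both cases the limit belongs to $A$. In the other direction, take any infinite sequence, put $\varepsilon_w=\eta_w=1$ precisely for its prefixes, and let all $\zeta_j$ be $1$. Then $h_j$ is the value of $\theta$ at the $j$-th prefix. This proves the claim.

It remains to realize the switches by swaps. Put $m_j:=M^{3^j}$ for a large integer $M\geq n_0$. The absolute values of the weights of level $j$ sum to $\exp(O(j2^j))$, so we may assume that this sum is at most $m_j^{0.001}$. We may also assume that
\[ C_j:=\big\{m_j+l\lceil2m_j^{0.99}\rceil\,:\,1\leq l\leq2^{j+3}\big\}\subseteq[m_j,m_j+m_j^{0.995}]. \]
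To each switch that covers the levels $j,\ldots,j'-1$ we assign a pair $\sigma\in C_j$, $\sigma'\in C_{j'}$ with the same weight. The sets $C_j$ are large enough for these pairs to be disjoint. Since $m_{j'}\leq m_j^9$, the pairs satisfy the assumptions of Theorem \ref{thm:rigid} when $M$ is large. Let $\sum_ia_i$ be the resulting series.

Two permutations that differ at finitely many indices are admissible simultaneously, and they give the same sum. By Theorem \ref{thm:rigid}(b), it is enough to consider permutations $p$ that swap a selection of pairs and fix everything else. For these, $f_p(t)$ converges absolutely and
\[ f_p(t)=f_{\mathrm{id}}(t)+\sum_{\text{selected pairs}}(a_{\sigma'}-a_\sigma)\big(e^{-t\sigma}-e^{-t\sigma'}\big). \]
For $\sigma\in C_j$, the difference $|e^{-t\sigma}-e^{-tm_j}|$ is at most $m_j^{-0.005}$ and tends to $0$ with $t$. Dominated convergence gives
\begin{equation}\label{eq:average}
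f_p(t)=\sum_{j=1}^{\infty}h_j\big(e^{-tm_j}-e^{-tm_{j+1}}\big)+o(1)\quad\text{as }t\to0^+.
\end{equation}
If $(h_j)$ converges, then \eqref{eq:average} shows that $f_p(t)$ has the same limit. On the other hand, $|h_j|\leq2m_j^{0.001}$ and $m_{j+1}=m_j^3$, so \eqref{eq:average} also yields $f_p(m_j^{-2})=h_j+o(1)$. Thus $p$ is admissible if and only if $(h_j)$ converges, and the set \eqref{eq:set} equals $A$.

\section{Proof of Theorem \ref{thm:rigid}}

Call the indices in $S$ \emph{special} and all other positive integers \emph{ordinary}. For a pair $\sigma<\sigma'$ of weight $v$ put $c_\sigma:=e^{\sqrt\sigma}$ and $c_{\sigma'}:=e^{\sqrt\sigma}+v$. Let $\xi_W$ be independent random variables, indexed by the windows and uniformly distributed on $[-1,1]$. Using Lemma \ref{lm:blocks}, define
\begin{equation}\label{eq:series}
a_i:=\sum_W\xi_W\exp(m_W^{0.9})\,y_W(i)+\sum_{\sigma\in S}c_\sigma g_\sigma(i).
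\end{equation}
Then $a_\sigma=c_\sigma$ on $S$, which proves (a). Put $\lambda_i:=i^{0.9}$ for ordinary $i$ and $\lambda_i:=\log a_i\geq i^{1/20}-1$ for special $i$. For large $i$, only $O(i)$ windows contribute to \eqref{eq:series}, and they satisfy $m_W^{0.9}\leq i^{0.9}+i^{0.88}$. Consequently,
\begin{equation}\label{eq:upper}
\log|a_i|\leq\lambda_i+2\lambda_i^{0.98}+O(1).
\end{equation}
The same estimates justify changing the order of summation in
\[ f_{\mathrm{id}}(t)=\sum_W\xi_W\exp(m_W^{0.9})\,\widehat{y}_W(t)+\sum_{\sigma\in S}c_\sigma\widehat{g}_\sigma(t). \]
This converges uniformly for $t\geq0$ and each term vanishes at $0$, so our series is Abel summable to $0$.

Every large ordinary $i$ lies in a window $W$, and then $|y_W(i)|\geq1/2$. By conditioning on all variables except $\xi_W$ and applying the Borel--Cantelli lemma, we see that almost surely
\begin{equation}\label{eq:lower}
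|a_i|\geq\exp(i^{0.9}/2)\quad\text{for all large ordinary }i.
\end{equation}
We prove in five steps that (b) holds almost surely.

\medskip
\emph{Step 1: A union bound.}
For a large integer $n$ put
\[ N:=\lfloor n^{1.001}\rfloor,\qquad d_1:=n^{0.892},\qquad d_2:=n^{0.896}. \]
Choose $d\in\{d_1,d_2\}$, a multiple $t\in(0,1]$ of $n^{-2}$, a function $F=F_{b,\mu}$, and integers $1\leq p_*\leq N$ and $|P|\leq N^2$ such that $2d\leq t(p_*-P)\leq3d$. Apply Lemma \ref{lm:Laguerre} to $u\mapsto F(u-t(p_*-P))$ with $T=4d$, $J=\lceil dn^{0.001}\rceil$, and $R=10^5$. With the resulting polynomial $Q$ we form the \emph{test function} $\Gamma(x):=e^{-tx}Q(t(x-P))$. There are at most $n^6$ test functions, and
\begin{equation}\label{eq:approx}
\big|e^{tP}\Gamma(x)-F(t(x-p_*))\big|\leq n^{-70}\quad\text{for }x\geq P.
\end{equation}

A \emph{pattern} is an injective map $\pi\colon E\to\{1,\ldots,N\}$ with $E\subseteq\{1,\ldots,n^{20}\}$. It is \emph{simple} if $E$ is a union of at most $n^{1/2}$ pieces, each of which is a singleton or consists of all ordinary indices in an interval, and if $\pi$ is affine on each piece. There are at most $\exp(n^{1.002})$ patterns. At most $\exp(n^{0.6})$ of them are simple, since a piece is described by its endpoints and their images. Put
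\[ X(\pi,\Gamma):=\sum_{i\in E}a_i\Gamma(\pi(i)). \]
Lemma \ref{lm:classical}(a), applied to the polynomial $\sum_{i\in E}a_ie^{-t\pi(i)}x^{\pi(i)}$, gives
\begin{equation}\label{eq:Markov}
|X(\pi,\Gamma)|\leq\exp(dn^{0.002})\,\sup_{\tau\geq t}\Big|\sum_{i\in E}a_ie^{-\tau\pi(i)}\Big|,
\end{equation}
because $\|Q\|_1(3N^2)^J\leq\exp(dn^{0.002})$.

Each $X(\pi,\Gamma)$ is an affine function of the variables $\xi_W$. Call $(\pi,\Gamma_1,\ldots,\Gamma_r)$ \emph{sensitive} if the deterministic matrix $(\partial X(\pi,\Gamma_l)/\partial\xi_W)_{l,W}$ has an $r\times r$ minor of absolute value at least $\exp(rn^{0.9})$. For a sensitive tuple, condition on the variables outside this minor and change variables. We find that
\begin{equation}\label{eq:generic}
\max_{1\leq l\leq r}|X(\pi,\Gamma_l)|>\exp(n^{0.9}-n^{0.89})
\end{equation}
fails with probability at most $\exp(-rn^{0.89})$. By the union bound and the Borel--Cantelli lemma, the following holds almost surely for all large $n$:
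\begin{quote}
\emph{Inequality \eqref{eq:generic} is valid for every sensitive tuple with $r=\lceil n^{0.2}\rceil$, and for every sensitive tuple with $r=1$ and a simple pattern.}
\end{quote}
Fix an outcome that has this property and satisfies \eqref{eq:lower}. The rest of the proof is deterministic.

\medskip
\emph{Step 2: Choosing a scale.}
Let $p$ be admissible, so that $f_p$ is bounded on $(0,\infty)$. By \eqref{eq:lower} and the convergence of $f_p$, we have $\lambda_i-tp(i)\to-\infty$ for every $t>0$. For special indices this gives $\sigma^{1/20}\leq p(\sigma)+O(1)$, and hence
\begin{equation}\label{eq:fewspecial}
|\{\sigma\in S:p(\sigma)\leq m\}|=O(\log m).
\end{equation}

An ordinary index $i$ is a \emph{kink} if $i=1$, or if $p$ is not affine on the triple formed by $i$ and its nearest ordinary neighbors on the two sides. The ordinary indices between two consecutive kinks $i_0<i_1$, endpoints included, form a \emph{run}. On a run, $p$ is affine with some slope $\alpha\neq0$, which is an integer if the run has an interior element. In Steps 2--4 we assume that there are infinitely many kinks and derive a contradiction. Put
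\[ \varphi(t):=\max_{i\text{ kink}}(\lambda_i-tp(i)),\qquad\psi(t):=\max_{\sigma\in S}(\lambda_\sigma-tp(\sigma)), \]
with $\psi=-\infty$ if $S$ is empty. Then
\begin{equation}\label{eq:allordinary}
\lambda_i-tp(i)\leq\varphi(t)+t^{-9}\quad\text{for every ordinary }i.
\end{equation}
Indeed, suppose that $i$ is interior to a run. If $\alpha<0$, we compare $i$ with $i_1$. If $\alpha\geq1$, we compare it with $i_0$ and use $(i-i_0)^{0.9}-t(i-i_0)\leq t^{-9}$.

Infinitely many kinks $j$ satisfy $p(j)\leq4j$. To see this, note that by \eqref{eq:fewspecial} there are arbitrarily large ordinary $i$ with $p(i)\leq2i$, and consider a run containing such an $i$. If $\alpha<0$, take $j=i_1$. If $\alpha>0$ and $i_0\geq i/2$, take $j=i_0$. In the remaining case $\alpha\leq p(i)/(i-i_0)\leq4$, and we take $j=i_1$. Setting $t_0=j^{-0.1}/8$, we get arbitrarily small numbers $t_0$ with $\varphi(t_0)\geq2^{-28}t_0^{-9}$.

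We now apply Borel's growth argument \cite{Bor97} to the nonincreasing function $\Psi:=\max\{\varphi,2^{-40}\psi\}$. Starting from $t_0$, replace $t$ by $t(1-\log^{-2}\Psi(t))$ for as long as doing so more than doubles $\Psi$. For small $t_0$ we have $\sum_{l\geq0}(\log\Psi(t_0)+l\log2)^{-2}<1/2$, so all values under consideration exceed $t_0/2$. Since $\Psi(t_0/2)<\infty$, the process stops at some $t_1$. With
\[ H:=\Psi(t_1),\qquad\varepsilon:=\log^{-2}H,\qquad t_2:=(1-\varepsilon)t_1,\qquad n:=\lceil H^{10/9}\rceil \]
we have $\Psi(t_2)\leq2H$ and $t_2^{-9}\leq2^{37}H$. In particular, $t_1\geq n^{-0.1}/32$. Taking $t_0$ small makes $n$ as large as we wish. By \eqref{eq:allordinary},
\begin{equation}\label{eq:regular}
\lambda_i-t_2p(i)\leq\begin{cases}2^{38}H&\text{for ordinary }i,\\2^{41}H&\text{for special }i.\end{cases}
\end{equation}

Let $I:=\{i:t_1p(i)\leq n^{0.9}\log^3n\}$. For $i\notin I$, estimates \eqref{eq:regular} and \eqref{eq:upper} give $\lambda_i\leq(1-\varepsilon/2)t_1p(i)$ and $\log|a_i|\leq(1-\varepsilon/4)t_1p(i)$. Summing a geometric series, we get $\sum_{i\notin I}|a_i|e^{-t_1p(i)}\leq1$. Thus
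\begin{equation}\label{eq:truncated}
\sup_{\tau\geq t_1}\Big|\sum_{i\in I}a_ie^{-\tau p(i)}\Big|\leq\sup|f_p|+1.
\end{equation}
For $i\in I$ we have $\lambda_i\leq2n^{0.9}\log^3n$, and so
\begin{equation}\label{eq:inI}
p(i)\leq N,\qquad i\leq n^{20},\qquad\log|a_i|\leq\lambda_i+n^{0.89}.
\end{equation}
In particular, the restriction of $p$ to $I$ is a pattern.

Suppose that $\psi(t_1)=2^{40}H$. By \eqref{eq:regular}--\eqref{eq:inI}, the sum $\sum_{\sigma\in I\cap S}a_\sigma e^{-\tau p(\sigma)}$ is at most $\exp(2^{39}H)$ in absolute value for $\tau\geq t_1$. It has $O(\log n)$ terms, including one that attains $\psi(t_1)$. Apply Lemma \ref{lm:classical}(a), letting the $P_j$ be the positions of the other terms. We obtain $2^{40}H\leq2^{39}H+O(\log^2n)$, which is false. Therefore $H=\varphi(t_1)$.

\medskip
\emph{Step 3: Testing a kink.}
Put $t:=\lceil n^2t_1\rceil/n^2$ and define the \emph{depth} of an ordinary index by
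\[ D(i):=n^{0.9}-i^{0.9}+tp(i). \]
An index of depth at most $n^{0.9}/2$ has $\lambda_i>t_1p(i)$, so it belongs to $I$ and satisfies $n/3\leq i\leq n\log^4n$. All kinks have nonnegative depth, and a kink that attains $\varphi(t_1)$ has depth at most $2$.

Let $d\in\{d_1,d_2\}$ and let $j$ be a kink with $D(j)\leq d$. We claim that
\begin{equation}\label{eq:ramp}
D(i)\geq-n^{0.891}\quad\text{for ordinary }i\text{ with }|i-j|\leq\rho:=2j^{0.98}.
\end{equation}
We may assume that $D(i)<0$. Then $i$ is interior to a run of slope $\alpha\geq1$, and $tp(i)\leq i^{0.9}$. Comparison with the two endpoints gives
\[ -D(i)\leq(i-i_0)\,i^{-0.1},\qquad-D(i)\leq t\alpha(i_1-i). \]
Since $j$ is a kink, either $i-i_0\leq\rho$ or $i_1-i\leq\rho$. In the first case the first inequality suffices. In the second case we multiply the two inequalities and use $\alpha(i-i_0)\leq p(i)$, getting $D(i)^2\leq\rho\,i^{0.8}=n^{1.78+o(1)}$. This proves \eqref{eq:ramp}.

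Next, $j$ lies in a progression of $2s+1$ ordinary indices, with difference $1$ or $2$, on which $p$ is not affine. Indeed, at most one special index is near $j$. If $j-1$ and $j+1$ are ordinary, extend the triple $j-1,j,j+1$ away from that index. If $j+1$ is special, consider $j-2s,\ldots,j-1,j$ and a progression of difference $2$ through $j-2,j,j+2$. If $p$ were affine on both, then $j$ would not be a kink. The case when $j-1$ is special is symmetric. Lemma \ref{lm:detect} now provides a window $W_j$ within distance $4s$ of $j$ and a function $F_j=F_{b,\mu}$ such that
\begin{equation}\label{eq:diagonal}
\Big|\sum_{i\in W_j}\Delta_{W_j}(i)\,F_j\big(t(p(i)-p(j))\big)\Big|\geq t^{504}\geq2n^{-51}.
\end{equation}

Let $j$ and $j'$ be kinks of depth at most $d$, possibly equal. Suppose that $P$ is an integer for which both $t(p(j)-P)$ and $t(p(j')-P)$ lie in $[2d,3d]$; then $|P|\leq N^2$. Let $\Gamma_{j'}$ be the test function with the data $d$, $t$, $F_{j'}$, $p_*=p(j')$, and $P$. Let $\pi$ be the restriction of $p$ to a set $E\subseteq I$ that contains all ordinary indices of depth at most $4d$. We claim that
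\begin{equation}\label{eq:entry}
\frac{\partial X(\pi,\Gamma_{j'})}{\partial\xi_{W_j}}=\Lambda_j\Big(\sum_{i\in W_j}\Delta_{W_j}(i)\,F_{j'}\big(t(p(i)-p(j'))\big)+O(n^{-66})\Big),
\end{equation}
where
\begin{equation}\label{eq:Lambda}
\Lambda_j:=\exp(m_{W_j}^{0.9}-tP)\geq\exp(n^{0.9}+d-1).
\end{equation}
The left side of \eqref{eq:entry} equals $\Lambda_j\sum_{i\in E}y_{W_j}(i)\,e^{tP}\Gamma_{j'}(p(i))$. Every $i$ in the support of $y_{W_j}$ is ordinary and lies within distance $\rho$ of $j$, so
\[ t(p(i)-p(j))=D(i)-D(j)+O(n^{0.89}). \]
By \eqref{eq:ramp} this is at least $-2d$, so $p(i)\geq P$ and \eqref{eq:approx} applies. With an error $O(n^{-66})$, we may replace $e^{tP}\Gamma_{j'}$ by its bounded approximation and $y_{W_j}$ by $\Delta_{W_j}$. Finally, if $i\in W_j$ gives a nonzero term in \eqref{eq:entry}, then $t(p(i)-p(j))\leq d+O(1)$. Hence $D(i)\leq4d$ and $i\in E$. This proves \eqref{eq:entry}.

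\medskip
\emph{Step 4: There are only finitely many kinks.}
We first show that at most $n^{0.4}$ kinks have depth at most $d_2$. Suppose otherwise. These kinks satisfy $0\leq tp(j)\leq n^{0.901}$, so for at least $n^{0.39}$ of them the numbers $tp(j)$ lie in one interval of length $d_2/2$. For those kinks we can use a common integer $P$ in Step 3, with $d=d_2$.

Join two distinct such kinks $j,j'$ by an edge if $t|p(i)-p(j')|\leq2s+2$ for some $i\in W_j$, or vice versa. Since $p$ is injective and $1/t=O(n^{0.1})$, this graph has average degree $O(n^{0.1})$. By Tur\'an's theorem it has an independent set of size $r=\lceil n^{0.2}\rceil$. Take $E=I$ and form the matrix of the expressions in the large parentheses in \eqref{eq:entry}, with $j,j'$ in this set. By \eqref{eq:diagonal}, its diagonal entries are at least $n^{-51}$ in absolute value, while all other entries are $O(n^{-66})$. By Gershgorin's theorem, its determinant is at least $n^{-52r}$ in absolute value. In view of \eqref{eq:Lambda}, we have found a sensitive tuple. However, \eqref{eq:Markov} and \eqref{eq:truncated} give $X(\pi,\Gamma_j)=O(\exp(n^{0.898}))$ for all its test functions, contrary to \eqref{eq:generic}.

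Now let $E$ consist of $I\cap S$ and all ordinary indices of depth at most $d_2$. We claim that $\pi:=p|_E$ is simple. On each run, $D$ extends to the convex function $n^{0.9}-x^{0.9}+t(\alpha x+\beta)$ of a real variable, so each run contributes at most one piece. At most $2n^{0.4}$ runs have an endpoint in $E$. On any other run that meets $E$, the function $D$ has an interior minimum at a point $x\geq n/3$ with $0.9x^{-0.1}=t\alpha$. This leaves $O(1)$ possibilities for the integer $\alpha$, and $\alpha$ determines $x$, hence also the run. Since $|I\cap S|=O(\log n)$, the claim follows.

The set $I\setminus E$ consists of at most $N$ ordinary indices of depth greater than $d_2$. By \eqref{eq:truncated} and \eqref{eq:inI},
\[ \sup_{\tau\geq t}\Big|\sum_{i\in E}a_ie^{-\tau p(i)}\Big|\leq\exp(n^{0.9}-d_2/2). \]
Take a kink $j$ of depth at most $2$ and use Step 3 with $d=d_1$ and $j'=j$. This is allowed because $4d_1\leq d_2$. By \eqref{eq:diagonal}--\eqref{eq:Lambda}, the tuple $(\pi,\Gamma_j)$ is sensitive. On the other hand, \eqref{eq:Markov} gives
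\[ |X(\pi,\Gamma_j)|\leq\exp\big(n^{0.9}+n^{0.894}-n^{0.896}/2\big), \]
which again contradicts \eqref{eq:generic}. We conclude that $p$ has only finitely many kinks.

\medskip
\emph{Step 5: The special indices.}
We now know that $p(i)=\alpha i+\beta$ for all large ordinary $i$, with integers $\alpha\geq1$ and $\beta$. Since $p$ is onto, \eqref{eq:fewspecial} forces $\alpha=1$. For every large $\sigma\in S$, the position $\sigma+\beta$ is then occupied by a special index, which we call $\kappa(\sigma)$. Up to finitely many terms,
\[ e^{\beta t}f_p(t)-f_{\mathrm{id}}(t)=\sum_\sigma\big(a_{\kappa(\sigma)}-a_\sigma\big)e^{-t\sigma}. \]
The left side is bounded as $t\to0^+$, so Lemma \ref{lm:classical}(b) gives
\[ |a_{\kappa(\sigma)}-a_\sigma|\leq\exp(O(\log^2\sigma)). \]
Suppose that $\sigma$ and $\kappa(\sigma)$ lie in different pairs, and let $\omega<\omega'$ be the smaller elements of these two pairs. By \eqref{eq:sparse} and the bound on the weights,
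\[ |a_{\kappa(\sigma)}-a_\sigma|\geq\tfrac12e^{\sqrt{\omega'}}-2e^{\sqrt\omega}\geq\tfrac14e^{\sqrt{\omega'}}\geq\tfrac14\exp(\sigma^{1/20}). \]
This can happen only for finitely many $\sigma$.

Consequently, $p$ maps all but finitely many pairs onto their translates by $\beta$. There is then a finite set $Z$ such that $p$ maps $\N\setminus Z$ onto $(\N\setminus Z)+\beta$. The complements of these two sets in $\N$ have $|Z|$ and $|Z|+\beta$ elements. Since $p$ is a permutation, $\beta=0$, and (b) follows.

\end{document}
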